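\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{prop}\textbf{\theprop.}\ }
\newenvironment{pf}[1][Proof]
 {\par\smallskip\noindent\textsc{#1:}\ }{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{center}
{\huge On the flatness of Siegel\\[0.2cm] modular correspondences}\\[0.8cm]
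\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract:}
We study the moduli space of isogenies of multiplier $m$ between
principally polarized abelian schemes at the primes dividing $m$. For
abelian surfaces we prove that it is flat over $\Z$ and Cohen-Macaulay
for every $m$. In arbitrary dimension the same holds at all isogenies
whose kernel has a Lie algebra of dimension at most two. An explicit
example shows that two cannot be replaced by four.

\medskip\noindent
\textbf{Keywords:} Siegel modular varieties, Hecke correspondences,
moduli of isogenies, bad reduction, almost complete intersections

\medskip\noindent
\textbf{Mathematics Subject Classification (2020):} Primary 14G35,
14K10, 11G18; Secondary 14K02, 13C40

\section*{Introduction}

Let $g$ and $m$ be positive integers and let $\A_g$ be the moduli stack
over $\Z$ of principally polarized abelian schemes of dimension $g$. A
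homomorphism $f:(A,\lambda)\rightarrow(B,\mu)$ between two such abelian
schemes has the adjoint
$$f^{\dagger}=\lambda^{-1}\circ f^{\vee}\circ\mu:B\rightarrow A.$$
We call $f$ an isogeny of multiplier $m$ if $f^{\dagger}f=m$, and we
write $\I_{g,m}$ for the moduli stack of these isogenies. Its generic
fibre is the Hecke correspondence $T(m)$. For a prime $p$, the union of
the stacks $\I_{g,p^n}$ is the space $p$-Isog which Faltings and Chai
introduced to prove the congruence relation (\cite{FC} VII.4). The
question treated in this article is whether $\I_{g,m}$ is flat over
$\Z$, that is, whether the moduli problem describes the
scheme-theoretic closure of $T(m)$.

Two cases are well understood. For elliptic curves, $\I_{1,m}$ is finite
and flat over $\A_1$ (\cite{KM} Theorem 6.8.1). For $m=p$ one obtains a
Siegel moduli space with parahoric level structure. The singularities of
such spaces were investigated by Chai and Norman (\cite{CN1},
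\cite{CN2}) and by de Jong (\cite{dJ}), and G\"ortz proved their
flatness for all parahoric levels (\cite{Go}). This covers all
squarefree $m$.

If $p^2$ divides $m$, the level is no longer parahoric and these methods
do not apply. Faltings and Chai showed that the ordinary locus is dense
in the fibre at $p$, so that the generic fibre is dense in $\I_{g,m}$.
For other Shimura varieties the ordinary locus and the components of
$p$-Isog were studied by Moonen (\cite{Mo}) and by B\"ultel and Wedhorn
(\cite{BW}). Density does not exclude embedded components. To our
knowledge, the flatness of $\I_{g,m}$ had not been proved for any
$g\geq 2$ and any $m$ which is not squarefree. Our main result settles
the question for abelian surfaces.

\medskip\noindent
\textbf{Theorem 1.} \emph{For every $m$, the stack $\I_{2,m}$ is flat
over $\Z$ and Cohen-Macaulay.}

\medskip\noindent
No prime is excluded, and the supersingular locus is included. Theorem~1
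is the case $g=2$ of a statement for all dimensions. For an isogeny $f$
over a field put
$$\delta(f)=\dim\Lie(\Ker f).$$
This function is upper semicontinuous and bounded by $g$.

\medskip\noindent
\textbf{Theorem 2.} \emph{For all $g$ and $m$, the open substack of
$\I_{g,m}$ on which $\delta(f)\leq 2$ is flat over $\Z$ and
Cohen-Macaulay.}

\medskip\noindent
Let us indicate the proof for $g=2$. Locally, the special fibre of
$\I_{2,p^n}$ has codimension three in that of $\A_2\times\A_2$, but
deformation theory provides four equations $v_1,\dots,v_4$. We do not
compute them. As the Lie algebras have rank two, compatibility with the
polarizations yields one quadratic relation $\sum v_iw_i=0$, where the
$w_i$ lift the entries of $\Lie(f)$ up to sign. If some $w_i$ is a unit,
one equation is redundant. If not, the locus $v=w=0$ consists of the
isogenies divisible by Frobenius, and it is Cohen-Macaulay by induction
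on $n$. The relation then forces the $v_i$ to be four of the five
Pfaffians of an alternating matrix, and we conclude with the theorem of
Buchsbaum and Eisenbud (\cite{BE}). The connection between almost
complete intersections of codimension three and Pfaffians is due to
them.

Some bound on $\delta(f)$ is necessary, and ours is within one of the
best possible.

\medskip\noindent
\textbf{Theorem 3.} \emph{Let $g\geq 4$ and let $p$ be an odd prime with
$p^2\mid m$. Then $\I_{g,m}$ has a point of characteristic $p$ with
$\delta(f)=4$ at which it is not flat over $\Z$.}

\medskip\noindent
Together with the two known cases this gives the following criterion.

\medskip\noindent
\textbf{Corollary.} \emph{Let $m$ be odd and $g\neq 3$. Then $\I_{g,m}$
is flat over $\Z$ if and only if $g\leq 2$ or $m$ is squarefree.}

\medskip\noindent
We do not decide the flatness at points with $\delta(f)=3$, which is
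what remains of the case $g=3$. The example behind Theorem 3 does not
work for $p=2$.

\medskip\noindent
The article is organized as follows. Section 1 reduces Theorem 2 to a
statement about the special fibre. In Section 2 we derive the quadratic
relation, carry out the induction and prove Theorems 1 and 2. Theorem 3
is proved in Section 3. The last section supplies the result from
commutative algebra on which the induction rests.

\section{Notations and the ordinary locus}

We fix a prime $p$, an algebraic closure $k$ of $\Fp$ and its ring of
Witt vectors $W$. We assume $g\geq 2$, since the case $g=1$ is covered
by \cite{KM}, and we put $N=g(g+1)/2$. All abelian schemes carry a
principal polarization, which is omitted from the notation.

\para\label{lagr}
Let $\langle\cdot,\cdot\rangle_m$ be the Weil pairing on $A[m]$. A
finite locally free subgroup $G\subset A[m]$ is called Lagrangian if it
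has order $m^g$ and the pairing is trivial on it. The kernel of an
isogeny of multiplier $m$ is Lagrangian. Conversely, if $G$ is
Lagrangian, then $m\lambda$ descends to an isomorphism
$A/G\rightarrow(A/G)^{\vee}$. It is a polarization, as can be checked on
geometric fibres (\cite{Mu} \S 23). Thus $\I_{g,m}$ classifies the pairs
$(A,G)$. It is projective over $\A_g$, and finite \'etale over $\A_g$
after inverting $m$.

Let $p^n$ be the exact power of $p$ dividing $m$. Over $\Z_{(p)}$,
passing to the $p$-primary part of $G$ defines a finite \'etale
surjection $\I_{g,m}\rightarrow\I_{g,p^n}$ which preserves $\delta$. We
may therefore assume $m=p^n$. For $x=(A_0,B_0,f_0)\in\I_{g,p^n}(k)$ let
$R_x$ be the universal deformation ring of $x$ over $W$. Flatness and
the Cohen-Macaulay property can be tested on these rings, for varying
$p$ and $x$.

\para\label{PI}
Let $P\cong k[[t_1,\dots,t_{2N}]]$ be the universal deformation ring of
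the pair $(A_0,B_0)$ in characteristic $p$, let $\m$ be its maximal
ideal and let $(A,B)$ be the universal pair. By rigidity of
homomorphisms, $\I_{g,p^n}$ is unramified over $\A_g\times\A_g$, so that
$$R_x/pR_x=P/I$$
for an ideal $I$. Again by rigidity, every lifting of $f_0$ has
multiplier $p^n$. Hence $f_0$ lifts to a homomorphism over a quotient
$P/\mathfrak{a}$ if and only if $I\subset\mathfrak{a}$.

\begin{prop}\label{ord}
\begin{enumerate}
\item[a)] At every ordinary point of characteristic $p$, the stack
$\I_{g,p^n}$ is a flat local complete intersection of relative dimension
$N$ over $\Z$.
\item[b)] The non-ordinary locus of $\I_{g,p^n}\otimes k$ has dimension
less than $N$.
\end{enumerate}
In particular, $\hgt I\geq N$ for every $x$.
\end{prop}

\begin{pf}
Both statements are known. Let $x$ be ordinary. By Serre-Tate theory the
deformation space of $(A_0,B_0)$ over $W$ is a formal torus, and the
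locus where $f_0$ lifts is the common kernel of a set of characters
(\cite{Ka} Theorem 2.1). This locus is the product of a formal torus and
of groups $\mu_{p^i}$. It is therefore a flat complete intersection, and
its relative dimension is that of the generic fibre. This proves a).

In view of a), statement b) is the theorem of Faltings and Chai that the
ordinary locus is dense in $\I_{g,p^n}\otimes k$ (\cite{FC} VII.4). It
can also be read off from \cite{Ha} Theorems 1.1 and 1.2. By these
theorems, the dimensions of a Newton stratum of $\A_g\otimes k$ and of
the associated Rapoport-Zink space add up to $N$ minus the defect, and
the defect is positive for every non-ordinary stratum.

For $g=2$ there is a direct argument. If $A_0$ is not supersingular, the
local-local part of $A_0[p^{\infty}]$ has dimension at most one. Then
$A_0$ has only finitely many subgroup schemes of a given order. So
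$\I_{2,p^n}$ is quasi-finite over the locus of $p$-rank one in
$\A_2\otimes k$, which is a surface. The supersingular locus of
$\A_2\otimes k$ is a curve (\cite{LO}), and the supersingular locus of
$\I_{2,p^n}\otimes k$ is quasi-finite over the product of this curve
with itself.
\end{pf}

\begin{lem}\label{red}
Suppose that $P/I$ is Cohen-Macaulay of dimension $N$.
\begin{enumerate}
\item[a)] For every minimal prime $\q$ of $I$, the ideal $I_{\q}$ is
generated by $N$ elements.
\item[b)] The ring $R_x$ is flat over $W$ and Cohen-Macaulay.
\end{enumerate}
\end{lem}

\begin{pf}
Every associated point of $\Spec P/I$ has dimension $N$. It is ordinary
by Proposition \ref{ord} b). Hence a) follows from Proposition
\ref{ord} a).

Part b) is the usual argument for Hironaka's lemma. Let $T\subset R_x$
be the ideal of $p$-power torsion. Since $R_x/T$ is flat over $W$, the
module $T/pT$ embeds into $P/I$. By Proposition \ref{ord} a) it vanishes
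at all associated points of $P/I$. So $T/pT=0$ and $T=0$. Now $p$ is a
non-zero-divisor with Cohen-Macaulay quotient, and $R_x$ is
Cohen-Macaulay.
\end{pf}

\section{Deformations of isogenies in characteristic $p$}

In this section we prove Theorem 2. The map $f\mapsto f^{\dagger}$ is an
involution of $\I_{g,p^n}$. We may thus work with a point
$x=(A_0,B_0,f_0)$ such that
$$\delta(f_0^{\dagger})\leq 2.$$
We keep the notations of \ref{PI}. For tuples $v,w$ of the same length
we write $v\cdot w=\sum v_iw_i$. The ideal generated by the entries of a
tuple or matrix $v$ is denoted by $(v)$.

\para\label{GM}
Let $H(A)$ be the first de~Rham homology of $A$ over $P$, with its Hodge
filtration
$$0\rightarrow\Fil(A)\rightarrow H(A)\rightarrow\Lie(A)\rightarrow 0,
\qquad \Fil(A)=\Lie(A^{\vee})^{\vee}.$$
The polarization induces a perfect alternating form on $H(A)$ for which
$\Fil(A)$ is totally isotropic. Choose symplectic bases of $H(A)$ and
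$H(B)$ whose first $g$ vectors span $\Fil(A)$ and $\Fil(B)$.

Give $I/I^2$ the trivial divided powers, which are nilpotent. The
lifting $f$ of $f_0$ over $P/I$ induces a morphism of crystals, hence a
map
$$\tilde f=\begin{pmatrix}a&\ast\\ c&d\end{pmatrix}:
H(A)/I^2\longrightarrow H(B)/I^2 .$$
We lift the $g\times g$-blocks to matrices over $P$. Modulo $I$ we have
$c=0$, the matrix $d$ describes $\Lie(f)$, and $a^t$ describes
$\Lie(f^{\dagger})$. For $I^2\subset\mathfrak{a}\subset I$, the theorem
of Grothendieck-Messing (\cite{Me} Chapter V) says that $f$ lifts to
$P/\mathfrak{a}$ if and only if $c\equiv 0$ modulo $\mathfrak{a}$. Thus
$I=(c)+I^2$, and Nakayama's lemma gives
$$I=(c).$$
The map induced by $f^{\dagger}$ is the adjoint of $\tilde f$
(\cite{BBM} 5.1). The identities $f^{\dagger}f=p^n$ and
$ff^{\dagger}=p^n$ therefore imply
\begin{equation}\tag{2.1.1}
a^tc\equiv c^ta,\qquad cd^t\equiv dc^t\pmod{I^2}.
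\end{equation}
For $n\geq 1$ we have $p^n=0$ in $P$, and they also imply
\begin{equation}\tag{2.1.2}
a^td\equiv 0,\qquad ad^t\equiv 0\pmod{I}.
\end{equation}

\para\label{blocks}
By hypothesis $a$ has rank at least $g-2$ modulo $\m$. We divide all
$g\times g$-matrices into blocks according to $g=(g-2)+2$. After
changing the bases we may assume
$$a=\diag(1_{g-2},a_{22}).$$
Let $b$ be the tuple formed by the entries of $c_{11}$ on and above the
diagonal and by the entries of $c_{21}$. Its length is
$\frac12(g-2)(g-1)+2(g-2)=N-3$, so it is empty for $g=2$. Define
$v,w\in P^4$ by
$$c_{22}=\begin{pmatrix}v_1&v_2\\ v_3&v_4\end{pmatrix},\qquad
d_{22}=\begin{pmatrix}-w_3&-w_4\\ w_1&w_2\end{pmatrix}.$$
Finally let $J=I+(d)$. This ideal defines the locus where $f_0$ lifts to
a homomorphism which is zero on the Lie algebra.

\begin{prop}\label{rel}
We have $I=(b,v)$. If $n\geq 1$, then $J=(b,v,w)$ and
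$v\cdot w\in I^2$.
\end{prop}

\begin{pf}
The first congruence in (2.1.1) shows that, modulo $I^2$, the matrix
$c_{11}$ is symmetric and $c_{12}=c_{21}^ta_{22}$. Hence $I=(b,v)$.

Let $n\geq 1$. By (2.1.2) the entries of $d_{11}$, $d_{12}$ and $d_{21}$
lie in $I$, which gives $J=(b,v,w)$. The lower right block of $cd^t$ is
$c_{21}d_{21}^t+c_{22}d_{22}^t$, and the first summand has entries in
$I^2$. So $c_{22}d_{22}^t$ is symmetric modulo $I^2$. The difference of
its two off-diagonal entries is $v\cdot w$.
\end{pf}

\para\label{frob}
Now suppose that $\Lie(f_0)=0$, so that $n\geq 1$ and $J\subset\m$. Over
any base of characteristic $p$, a homomorphism of abelian schemes is
zero on the Lie algebra if and only if it kills the kernel of the
relative Frobenius $F$ (\cite{SGA} VII$_{\mathrm A}$ 7.2). Hence
$$f_0=f_1\circ F,\qquad f_1:A_0^{(p)}\rightarrow B_0 .$$
As $F$ has multiplier $p$, the triple $x_1=(A_0^{(p)},B_0,f_1)$ is a
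point of $\I_{g,p^{n-1}}$. From $f_0^{\dagger}=F^{\dagger}f_1^{\dagger}$
we get $\delta(f_1^{\dagger})\leq\delta(f_0^{\dagger})\leq 2$.

Let $I_1\subset P_1$ be associated to $x_1$ as in \ref{PI}. The pair
$(A^{(p)},B)$ is classified by a homomorphism $P_1\rightarrow P$. It is
induced by the relative Frobenius of the smooth stack $\A_g\otimes k$ in
the first factor and by the identity in the second. In particular it is
finite and flat.

\begin{prop}\label{step}
Suppose that $\Lie(f_0)=0$.
\begin{enumerate}
\item[a)] We have $J=I_1P$.
\item[b)] The $k$-vector space $V=J/(\m J+(b))$ has dimension at most
$4$. If its dimension is $4$, then $v_1,\dots,v_4$ span a subspace of
even dimension.
\end{enumerate}
\end{prop}

\begin{pf}
The ideal $J$ vanishes in a quotient $S$ of $P$ if and only if $f_0$ has
a lifting over $S$ which factors through $F$. This is equivalent to the
existence of a lifting $A_S^{(p)}\rightarrow B_S$ of $f_1$, and a)
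follows.

By a), the discussion of \ref{GM} applies to $f_1$, the pair
$(A^{(p)},B)$ and the ideal $J$. It gives a map
$\tilde f_1:H(A^{(p)})/J^2\rightarrow H(B)/J^2$. Since $F$ is defined
over $P$, functoriality of the crystals yields
$$\tilde f\equiv\tilde f_1\circ H(F)\pmod{J^2}.$$
For the rest of the proof we compute over $P/J^2$. Let $a'$ and $c'$ be
the two components of the restriction of $\tilde f_1$ to
$\Fil(A^{(p)})$, for the basis of $H(B)$ already chosen. Let
$u:\Fil(A)\rightarrow\Fil(A^{(p)})$ be the restriction of $H(F)$. Then
$a=a'u$ and $c=c'u$.

Let $\alpha$ be the map given by the first $g-2$ rows of $a'$. Then
$\alpha u$ is the projection onto the first $g-2$ coordinates. Hence the
images under $u$ of the first $g-2$ basis vectors of $\Fil(A)$, followed
by a basis of $\Ker\alpha$, form a basis of $\Fil(A^{(p)})$. In this
basis we have
$$u=\diag(1_{g-2},u_{22}),\qquad a'=\diag(1_{g-2},a'_{22}),$$
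and therefore
$$c'_{11}=c_{11},\qquad c'_{21}=c_{21},\qquad c_{22}=c'_{22}u_{22}.$$
The first part of the proof of Proposition \ref{rel}, applied to
$\tilde f_1$, shows that $J/J^2$ is generated by $b$ and the four
entries of $c'_{22}$. So these four entries span $V$. If they are
linearly independent in $V$, the span of the entries of $c'_{22}u_{22}$
has dimension twice the rank of $u_{22}$ modulo $\m$.
\end{pf}

\noindent
The following theorem allows us to pass from $J$ to $I$. Its proof does
not involve abelian schemes and is postponed to Section 4.

\begin{thm}\label{alg}
Let $P$ be a power series ring over a field $k$, with maximal ideal
$\m$, and let $N\geq 3$. Let $b$, $v$ and $w$ be tuples of elements of
$\m$ of lengths $N-3$, $4$ and $4$. Put $I=(b,v)$ and $J=(b,v,w)$.
Assume the following conditions.
\begin{enumerate}
\item[(i)] We have $v\cdot w\in I^2$ and $\hgt I\geq N$.
\item[(ii)] The ideal $J$ has height $N$, the ring $P/J$ is
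Cohen-Macaulay, and $J_{\q}$ is generated by $N$ elements for every
minimal prime $\q$ of $J$.
\item[(iii)] The space $V=J/(\m J+(b))$ has dimension at most $4$. If
its dimension is $4$, the $v_i$ span a subspace of even dimension.
\end{enumerate}
Then $P/I$ is Cohen-Macaulay of dimension $\dim P-N$.
\end{thm}

\para
\textsc{Proof of Theorems 1 and 2:}
By Lemma \ref{red} it suffices to show that $P/I$ is Cohen-Macaulay of
dimension $N$ whenever $\delta(f_0^{\dagger})\leq 2$. We use induction
on $n$. For $n=0$ we have $\I_{g,1}\cong\A_g$, which is smooth. Let
$n\geq 1$, and recall that $\hgt I\geq N$ (Proposition \ref{ord}).

Suppose first that $\Lie(f_0)\neq 0$. Then $J=P$, so one of the $w_i$ is
a unit. The relation $v\cdot w\in I^2$ makes the corresponding generator
$v_i$ of $I=(b,v)$ redundant. Thus $I$ is generated by $N$ elements, and
$P/I$ is a complete intersection of dimension $N$.

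Now suppose that $\Lie(f_0)=0$. The induction hypothesis applies to the
point $x_1$ of \ref{frob}, so $P_1/I_1$ is Cohen-Macaulay of dimension
$N$. By Proposition \ref{step} a), the ring $P/J$ is finite and flat
over $P_1/I_1$. Hence it is Cohen-Macaulay of dimension $N$ as well.
Every minimal prime $\q$ of $J$ lies over a minimal prime of $I_1$, so
$J_{\q}$ is generated by $N$ elements by Lemma \ref{red} a). This is
condition (ii) of Theorem \ref{alg}. Conditions (i) and (iii) hold by
Propositions \ref{rel} and \ref{step} b). Theorem \ref{alg} now
completes the induction and the proof of Theorem 2. For $g=2$ the
condition on $\delta$ is empty, which gives Theorem~1.\hfill$\Box$

\begin{cor}
The stack $\I_{2,m}$ is reduced. Both projections
$\I_{2,m}\rightarrow\A_2$ are finite and flat over the complement of the
supersingular loci at the primes dividing $m$.
\end{cor}

\begin{pf}
The stack is flat over $\Z$ with smooth generic fibre, hence reduced.
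Over the stated open set the projections are proper and quasi-finite, as
we saw in the proof of Proposition \ref{ord}. They are flat there
because the source is Cohen-Macaulay, the target is regular, and both
are of pure dimension four.
\end{pf}

\section{An obstruction in dimension four}

In this section we prove Theorem 3. We exhibit an identity between
torsion points which holds over every base without $p$-torsion, and then
construct an isogeny over an artinian ring which violates it. An earlier
example of a non-flat moduli problem defined by torsion points, that of
full level structures on $\mu_p\times\mu_p$, is due to Chai and Norman
(\cite{CN1}, Appendix).

\para\label{ll}
Let $R$ be a complete noetherian local ring with residue field $k$, and
let $f:A\rightarrow B$ be an isogeny of multiplier $p^n$ over $R$, with
$n\geq 1$. Assume that the special fibre $A_0$ has $p$-rank $g-2$ and
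that $f_0$ kills $A_0[p](k)$.

The orthogonal complement of the identity component $B[p]^0$ is the
multiplicative part $B[p]^{\mu}$. So
$$\overline{B}=B[p]^0/B[p]^{\mu}$$
is a finite flat group scheme of order $p^4$ with a perfect alternating
pairing. By our assumption $f$ maps $A[p]$ into $B[p]^0$. We write
$\bar f:A[p]\rightarrow\overline{B}$ for the induced map.

Fix a set $C\subset\Fp^3$ of representatives of $\mathbb{P}^2(\Fp)$
which contains $(1,0,0)$ and $(0,1,0)$. For $c\in C$ and a triple $y$ of
$p$-torsion points put $c\cdot y=\sum c_iy_i$.

\begin{prop}\label{ident}
Assume in addition that $R$ has no $p$-torsion. Let $S$ be an
$R$-algebra and let $y\in A[p](S)^3$. For $c\in C$ let $\ell_c$ be a
function on $\overline{B}_S$ which vanishes along the zero section. Then
$$\prod_{c\in C}\ell_c\bigl(\bar f(c\cdot y)\bigr)=0 .$$
\end{prop}

\begin{pf}
The product is linear in each $\ell_c$, so we may assume that the
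$\ell_c$ are defined over $R$. It then suffices to treat the universal
triple over $\Spec S=A[p]^3$. This ring $S$ is free over $R$, so we may
invert $p$. Now $\overline{B}$ is \'etale, and the locus where
$\bar f(c\cdot y)$ equals the zero section is an open subscheme. The
product vanishes on each of these open subschemes. They cover
$\Spec S[1/p]$, because
$$\langle fy_i,fy_j\rangle_p=\langle y_i,p^ny_j\rangle_p=1$$
and three pairwise orthogonal vectors in a four-dimensional symplectic
space over $\Fp$ are linearly dependent.
\end{pf}

\para\label{surf}
From now on let $p$ be odd and $n\geq 2$. Let $E_0$ be a supersingular
elliptic curve over $k$ and let $B'=E_0\times E_0$ with the product
polarization. The endomorphism ring of $E_0[p^{\infty}]$ contains
$W(\mathbb{F}_{p^2})$, hence an element $\alpha$ with
$\alpha^{\dagger}\alpha=-1$. The graphs $X$ and $Y$ of $\alpha$ and
$-\alpha$ are totally isotropic, and $B'[p^{\infty}]=X\times Y$. Both
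are one-dimensional formal groups of height two. They have unique
subgroups $X_i$ and $Y_i$ of order $p^i$. Under the perfect pairing
between $X[p^r]$ and $Y[p^r]$, the annihilator of $X_i$ is therefore
$Y_{2r-i}$.

It follows that $X_{2n-1}\times Y_1$ is Lagrangian in $B'[p^n]$. Let
$h:A'\rightarrow B'$ be the isogeny of multiplier $p^n$ whose adjoint
has this kernel. As $n\geq 2$, we have
$$K:=B'[p]\cap\Ker h^{\dagger}=X_2\times Y_1,\qquad
h(A'[p])=K^{\perp}=X_1\times 0,$$
where the orthogonal complement is taken in $B'[p]$.

Choose coordinates $\xi$ on $X$ and $\eta$ on $Y$ in which the group
laws are additive up to terms of degree at least $p^2$. Then $\xi^p$ and
$\eta$ identify $X_2/X_1$ and $Y_1$ with $\alpha_p$. Every pairing
$\alpha_p\times\alpha_p\rightarrow\mathbb{G}_m$ over $k$ has the form
$(s,t)\mapsto\epsilon(st)$ with $\epsilon(T)=\sum_{i<p}(\kappa T)^i/i!$
for some $\kappa\in k$. So the Weil pairing on $K$ is given by
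\begin{equation}\tag{3.3.1}
\langle(\xi,\eta),(\xi',\eta')\rangle_p
=\epsilon(\xi^p\eta')\,\epsilon(\xi'^p\eta)^{-1}.
\end{equation}
Consider the artinian local ring
$$S_0=k[\xi_1,\xi_2,\xi_3,\eta_1,\eta_2]\big/
\bigl(\xi_1^{p^2},\ \xi_2^{p^2},\ \xi_3^{p},\ \eta_1^p,\ \eta_2^p,\
\xi_1^p\eta_2-\xi_2^p\eta_1\bigr)$$
and the points $e_1=(\xi_1,\eta_1)$, $e_2=(\xi_2,\eta_2)$ of $K(S_0)$
and $e_3=(\xi_3,0)$ of $K^{\perp}(S_0)$. By (3.3.1) we have
$\langle e_1,e_2\rangle_p=1$.

\begin{lem}\label{moore}
Put $\ell_c=\eta$ for $c=(1,0,0)$ and $c=(0,1,0)$, and $\ell_c=\xi$ for
all other $c\in C$. Then $\prod_{c\in C}\ell_c(c\cdot e)\neq 0$ in
$S_0$.
\end{lem}

\begin{pf}
The ring $S_0$ is graded by the total degree in the $\xi_i$, and
$\xi(c\cdot e)$ equals $\sum c_i\xi_i$ up to terms of higher degree. By
Moore's identity (\cite{Moore}), the polynomial
$\prod_{c\in C}\sum_i c_i\xi_i$ is a non-zero constant multiple of
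$\Delta=\det(\xi_i^{p^{j-1}})_{1\leq i,j\leq 3}$. Put $\theta_i=\xi_i^p$.
Up to a non-zero constant, the component of degree $p^2+p-1$ of our
product is the image in $S_0$ of the polynomial
$\eta_1\eta_2\Delta/(\xi_1\xi_2)$. As $\xi_3^p=0$, this image is
$$\pm\,\xi_3(\xi_1\xi_2)^{p-1}\cdot
\eta_1\eta_2(\theta_2^{p-1}-\theta_1^{p-1}).$$
The monomials in $\xi_1,\xi_2,\xi_3$ with all exponents less than $p$
form a basis of $S_0$ over
$$Q=k[\theta_1,\theta_2,\eta_1,\eta_2]\big/
(\theta_1^p,\ \theta_2^p,\ \eta_1^p,\ \eta_2^p,\
\theta_1\eta_2-\theta_2\eta_1).$$
So it remains to see that $\eta_1\eta_2(\theta_2^{p-1}-\theta_1^{p-1})$
is non-zero in $Q$. The substitution $\theta_i=r_is$, $\eta_i=r_it$
identifies $Q$ with the quotient of the monomial algebra
$k[r_1s,r_2s,r_1t,r_2t]$ by the monomials $(r_is)^p$ and $(r_it)^p$. Our
element becomes
$$(r_1r_2^p-r_1^pr_2)\,s^{p-1}t^2 .$$
Since $p>2$, neither of its two monomials is divisible by $s^p$ or
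$t^p$.
\end{pf}

\para
\textsc{Proof of Theorem 3:}
By \ref{lagr} we may take $m=p^n$. Let first $g=4$. We will realize
$e_1,e_2,e_3$ as values of a map $\bar f$. Pairings without an index are
taken at level $p^n$.

Over a finite flat local $S_0$-algebra $S$ we can choose
$q_1,q_2\in A'(S)$ with $h(q_i)=-e_i$, and $y_3\in A'[p](S)$ with
$h(y_3)=e_3$. Then $p^nq_i=-h^{\dagger}(e_i)=0$ and $pq_i\in\Ker h$. Let
$[\cdot,\cdot]$ be the Cartier pairing between $\Ker h$ and
$\Ker h^{\dagger}$. The compatibility of these pairings with the
compositions $h^{\dagger}\circ h=p^n$ and $h\circ p=p\circ h$ gives
$$\langle q_1,q_2\rangle^p=\langle pq_1,q_2\rangle=[pq_1,hq_2]
=\langle hq_1,hq_2\rangle_p=1 .$$
After a further finite flat extension of $S$ there is thus a point
$\zeta\in\mu_{p^n}(S)$ with $\zeta^{p^{n-1}}=\langle q_1,q_2\rangle$.

Let $E$ be an ordinary elliptic curve over $k$ and let
$A=(A'\times E^2)_S$. We identify $A[p^n]$ with
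$A'[p^n]\times(\Z/p^n\Z)^2\times\mu_{p^n}^2$ in such a way that
$$\langle(q,u,z),(q',u',z')\rangle
=\langle q,q'\rangle\prod_{j=1,2}(z_j')^{u_j}z_j^{-u_j'} .$$
Consider the subgroup
$$G^0=\{(q,0,z)\mid q\in\Ker h,\
z_j^{p^{n-1}}=\langle q,q_j\rangle\text{ for }j=1,2\}.$$
For $q\in\Ker h$ we have
$\langle q,q_j\rangle^p=\langle q,pq_j\rangle=1$. Hence $G^0$ is an
extension of $\Ker h$ by $\mu_{p^{n-1}}^2$. It is finite flat of order
$p^{4n-2}$ and totally isotropic. Put
$$\gamma_1=\bigl(q_1,(p^{n-1},0),(1,\zeta)\bigr),\qquad
\gamma_2=\bigl(q_2,(0,p^{n-1}),(1,1)\bigr).$$
Both points are orthogonal to $G^0$ by the definition of $G^0$. They are
orthogonal to each other by the choice of $\zeta$. Moreover
$p\gamma_i\in G^0$, since $\langle pq_i,q_j\rangle=1$ for all $i,j$.
Therefore the disjoint union
$$G=\coprod_{0\leq i,j<p}(G^0+i\gamma_1+j\gamma_2)$$
is a Lagrangian subgroup of $A[p^n]$. Let $f:A\rightarrow B=A/G$ be the
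corresponding isogeny and let $x$ be its special fibre. We have
$$\Ker f_0=\Ker h\times(\Z/p\Z\times\mu_{p^{n-1}})^2 .$$
So the assumptions of \ref{ll} hold. On $p$-divisible groups, $h$ is a
product of two isogenies of one-dimensional formal groups, of degrees
$p$ and $p^{2n-1}$. Hence $\delta(f_0)=4$.

The identity component of $B[p^{\infty}]$ is
$(A'[p^{\infty}]\times\mu_{p^{\infty}}^2)/G^0$. Its quotient by the
multiplicative part is $A'[p^{\infty}]/\Ker h=B'[p^{\infty}]$, and
$f(q,0,z)$ has image $h(q)$ in this quotient. In particular
$\overline{B}=B'[p]_S$ and $\bar f(y_3)=e_3$. For the $p$-torsion points
$y_1=(0,(p^{n-1},0),1)$ and $y_2=(0,(0,p^{n-1}),1)$ we have
$f(y_i)=f(y_i-\gamma_i)$, and thus
$$\bar f(y_i)=h(-q_i)=e_i .$$

The isogeny $f$ is obtained from the universal deformation of $x$ by a
homomorphism $R_x\rightarrow S$. If $R_x$ had no $p$-torsion,
Proposition \ref{ident} would give $\prod_c\ell_c(c\cdot e)=0$ in $S$.
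As $S_0\rightarrow S$ is injective, this contradicts Lemma \ref{moore}.

For $g>4$ we take the product of $f$ with $g-4$ copies of the \'etale
isogeny $E\rightarrow E/(\Z/p^n\Z)$. This changes neither $\delta(f_0)$
nor $\overline{B}$, and the assumptions of \ref{ll} still hold. So the
same argument applies.\hfill$\Box$

\section{Ideals with a quadratic relation}

It remains to prove Theorem \ref{alg}, whose notations and hypotheses we
adopt. An alternating matrix is required to have zero diagonal, so that
the arguments include characteristic two. The first lemma says that $J$
is syzygetic in the sense of Simis and Vasconcelos (\cite{SV}). This is
known for such ideals, and we recall the short proof.

\begin{lem}\label{syz}
Let $z$ be a tuple of length $N$ or $N+1$ which generates $J$. Let $a$
be a tuple of elements of $J$ with $a\cdot z=0$. Then $a=\Theta z$ for
an alternating matrix $\Theta$ over $P$.
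\end{lem}

\begin{pf}
The tuples $\Theta z$ are the boundaries in degree one of the Koszul
complex of $z$. If $z$ has length $N$, it is a regular sequence and the
Koszul homology $H_1(z)$ vanishes. Let $z$ have length $N+1$. We have to
show that $H_1(z)\rightarrow(P/J)^{N+1}$ is injective. The module
$H_1(z)$ is isomorphic to $\Ext^N_P(P/J,P)$ (\cite{BH} Theorem 1.6.16),
the canonical module of $P/J$. Its associated primes are the minimal
primes $\q$ of $J$, so injectivity can be checked at these. Over
$P_{\q}$ an invertible linear substitution transforms $z$ into
$(z_1',\dots,z_N',0)$ with a regular sequence $z'$. Then the map is the
inclusion of the last summand.
\end{pf}

\begin{lem}\label{lin}
Let $U\subset k^4\oplus k^4$ be a subspace on which the quadratic form
$(\xi,\eta)\mapsto\xi\cdot\eta$ vanishes, and let $U_1$ be its
projection to the first summand. Assume that $\dim U\leq 3$ or that
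$\dim U_1$ is even. Then there is an alternating matrix $\Lambda$ over
$k$ such that $\eta+\Lambda\xi\neq 0$ for all non-zero
$(\xi,\eta)\in U$.
\end{lem}

\begin{pf}
The space $U_0=\{\eta\mid(0,\eta)\in U\}$ is orthogonal to $U_1$, and
$\dim U=\dim U_0+\dim U_1$. Suppose that $\dim U_1$ is odd. Then
$\dim U\leq 3$, so there is a vector $\xi_0\in U_0^{\perp}$ outside
$U_1$. The linear form $(\xi,\eta)\mapsto\xi_0\cdot\eta$ on $U$ factors
through $U_1$. Hence we can choose $\eta_0$ with $\xi_0\cdot\eta_0=0$
and $\xi\cdot\eta_0=-\xi_0\cdot\eta$ for all $(\xi,\eta)\in U$. The
quadratic form vanishes on $U+k(\xi_0,\eta_0)$. Replacing $U$ by this
larger space, we may assume that $\dim U_1$ is even.

For $(\xi,\eta)\in U$ and $\xi'\in U_1$ put
$\beta(\xi',\xi)=\xi'\cdot\eta$. This is a well defined alternating form
on $U_1$. As $\dim U_1$ is even, there is an alternating matrix
$\Lambda$ such that the form $\beta(\xi',\xi)+\xi'\cdot\Lambda\xi$ on
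$U_1$ is non-degenerate. If $(\xi,\eta)\in U$ and $\eta+\Lambda\xi=0$,
then $\xi$ lies in the radical of this form. So $\xi=0$ and $\eta=0$.
\end{pf}

\begin{prop}\label{normal}
There are a tuple $z\in P^4$ and an alternating $4\times 4$-matrix
$\Omega$ over $P$ such that $J=(b,z)$ and $I=(b,\Omega z)$.
\end{prop}

\begin{pf}
By (i) there are tuples $w'$ and $a$ with entries in $I$ such that
$v\cdot(w+w')+a\cdot b=0$. Replacing $w$ by $w+w'$ changes neither $J$
nor the hypotheses. So we may assume
\begin{equation}\tag{4.3.1}
v\cdot w+a\cdot b=0 .
\end{equation}
Let $y=(y_1,\dots,y_r)$ be elements of $J$ which lift a basis of $V$.
Then $J=(b,y)$, and $r$ is $3$ or $4$ because $\hgt J=N$. Write
$v\equiv My$ and $w\equiv M'y$ modulo $(b)$, with $4\times r$-matrices
$M$ and $M'$. Equation (4.3.1) takes the form
$$(M^tM'y)\cdot y+a'\cdot b=0,$$
where $a'$ has entries in $J$. By Lemma \ref{syz}, applied to the
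generators $(y,b)$, we have $M^tM'y\equiv\Theta y$ modulo $(b)$ for an
alternating $r\times r$-matrix $\Theta$. Since $y$ gives a basis of $V$,
it follows that $M^tM'\equiv\Theta$ modulo $\m$. This means that the
quadratic form of Lemma \ref{lin} vanishes on the image $U$ of the map
$$V^{\vee}\rightarrow k^4\oplus k^4,\qquad
\ell\mapsto(\ell(v),\ell(w)).$$
The map is injective, as $v$ and $w$ span $V$. The dimension of $U_1$ is
that of the span of the $v_i$ in $V$. By (iii), Lemma \ref{lin} applies
and provides a matrix $\Lambda$.

Put $z=w+\Lambda v$. No non-zero linear form on $V$ kills all the $z_i$,
so $J=(b,z)$. Since $v\cdot\Lambda v=0$, equation (4.3.1) gives
$v\cdot z+a\cdot b=0$. We apply Lemma \ref{syz} a second time, now to
the generators $(z,b)$. It shows that $v\equiv\Omega z$ modulo $(b)$ for
an alternating matrix $\Omega$.
\end{pf}

\para
\textsc{Proof of Theorem \ref{alg}:}
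Let $z$ and $\Omega$ be as in Proposition \ref{normal}. We first make
$\Omega$ generic. Let $\Sigma$ be the alternating $4\times 4$-matrix
whose entries above the diagonal are six new variables $s_{ij}$, and put
$$P'=P[[s_{ij}]],\qquad \Omega'=\Omega+\Sigma,\qquad
I'=(b,\Omega'z),\qquad e=\dim P'-N .$$
The quotient of $P'/I'$ by the $s_{ij}$ is $P/I$, which has dimension at
most $e-6$ by (i). Hence
\begin{equation}\tag{4.4.1}
\dim P'/I'\leq e .
\end{equation}

Let $\pi$ be the Pfaffian of $\Omega'$ and let $\Omega^{\ast}$ be its
Pfaffian adjoint, the alternating matrix with
$\Omega^{\ast}\Omega'=\pi\cdot 1_4$. Then $\pi JP'\subset I'\subset JP'$.
The ring $P'/JP'=(P/J)[[s_{ij}]]$ is Cohen-Macaulay of dimension $e$.
Its associated primes are the ideals $\q P'$ for the minimal primes $\q$
of $J$. None of them contains $\pi$, because the coefficient of
$s_{12}s_{34}$ in $\pi$ is $1$. So $\pi$ is a non-zero-divisor modulo
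$JP'$, and $(I':\pi)=JP'$. We obtain an exact sequence
\begin{equation}\tag{4.4.2}
0\longrightarrow P'/JP'\stackrel{\pi}{\longrightarrow}P'/I'
\longrightarrow P'/(I',\pi)\longrightarrow 0 .
\end{equation}

\emph{Claim:} The last term is zero or Cohen-Macaulay of dimension $e$.

We may assume that $\pi$ is not a unit. Up to sign, $\pi$ and the
entries of $\Omega'z$ are the five $4\times 4$-Pfaffians of the
alternating matrix
$$\begin{pmatrix}\Omega^{\ast}&z\\ -z^t&0\end{pmatrix}.$$
Let $\mathfrak{c}$ be the ideal which they generate. A proper ideal of
this form in a regular local ring has height at most three, and the
quotient is Cohen-Macaulay if the height is three (\cite{BE} Theorem
2.1; if the matrix has a unit entry, the ideal is generated by three
elements and this is clear). We have $(I',\pi)=\mathfrak{c}+(b)$, and
$b$ has length $N-3$. So (4.4.1) gives
$$\dim P'/\mathfrak{c}\leq e+N-3=\dim P'-3 .$$
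Hence equality holds and $P'/\mathfrak{c}$ is Cohen-Macaulay. By (4.4.1)
again, $b$ is part of a system of parameters of $P'/\mathfrak{c}$. It is
therefore a regular sequence, which proves the claim.

By (4.4.2) the ring $P'/I'$ has depth at least $e$. Together with
(4.4.1) this shows that it is Cohen-Macaulay of dimension $e$. Dividing
by the six elements $s_{ij}$ lowers the dimension by at least six, so
they form a regular sequence. Thus $P/I$ is Cohen-Macaulay of dimension
$e-6=\dim P-N$.\hfill$\Box$

\end{document}
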